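\documentclass{amsart}
\usepackage{amssymb}
\usepackage[alphabetic,initials]{amsrefs}
\title[Non-torsion classes in the Brown-Peterson tower]{A short construction of non-torsion non-algebraic classes in the Brown-Peterson tower}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{14C25, 55N22, 55R40}
\keywords{Brown-Peterson cohomology, classifying space, Milnor operation, cycle map}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\bp}[1]{BP\langle #1 \rangle}
\newcommand{\xc}{X(\mathbb{C})}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\begin{document}

\begin{abstract}
By computing an Atiyah-Hirzebruch spectral sequence, Kameko found non-torsion non-algebraic classes at every stage of the $2$-primary Brown-Peterson tower. We prove his theorem in under a page, using Stiefel-Whitney classes. A second argument, based on Cramer's rule, gives classes that remain non-algebraic modulo torsion.
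\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

Let $X$ be a smooth projective variety over $\mathbb{C}$. An integral cohomology class of $\xc$ is called algebraic if it comes from the Chow ring under the cycle map. Atiyah and Hirzebruch \cite{atiyah-hirzebruch-1962} found torsion classes of even degree that are not algebraic, by approximating the classifying space of $(\mathbb{Z}/p)^3$ by projective varieties. Totaro \cite{totaro-1997} explained their obstruction by showing that algebraic classes lift to complex cobordism.

Brown-Peterson cohomology and ordinary cohomology are joined by the tower
\[
BP\to\cdots\to\bp{m+1}\to\bp{m}\to\cdots\to\bp{0}=H\mathbb{Z}_{(p)},
\]
where $\bp{m}^*=\mathbb{Z}_{(p)}[v_1,\dots,v_m]$. Each stage has a motivic counterpart and a cycle map
\[
\mathrm{cl}\colon \bp{m}^{2i,i}_{\mathcal M}(X)\to\bp{m}^{2i}(\xc),
\]
whose image again defines the algebraic classes. Quick \cite{quick-2016} used the group $(\mathbb{Z}/p)^{m+3}$ to produce non-algebraic torsion classes at the $m$-th stage.

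For $m=0$, non-torsion examples were obtained from connected groups by Pirutka and Yagita \cite{pirutka-yagita-2015} and by Kameko \cite{kameko-2015}. For $p=2$ and arbitrary $m$, Kameko \cite{kameko-2017} obtained them from the quotient
\[
G_{m+1}=SL_2^{\,m+2}/\mu_2
\]
by the diagonal central subgroup of order $2$. His proof determines the mod $2$ cohomology of $BG_{m+1}$ together with its Milnor operations, and then all the differentials of the Atiyah-Hirzebruch spectral sequence for $\bp{m}^*(BG_{m+1})$.

In this paper, we prove Kameko's theorem without these computations. From now on $p=2$, integral cohomology is localized at $2$, and a bar denotes reduction to mod $2$ cohomology. We write $Q_j$ for the Milnor operation of degree $2^{j+1}-1$. The following is \cite[Theorem 1.1]{kameko-2017}, with the obstruction made explicit.

\begin{theorem}\label{theorem:1.1}
For every $m\geq0$, there is a non-torsion class $u\in H^*(BG_{m+1};\Zt)$ of even degree which lifts to $\bp{m}^*(BG_{m+1})$ and satisfies $Q_{m+1}\bar u\neq0$. In particular, $u$ has no lift to $\bp{m+1}^*(BG_{m+1})$.
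\end{theorem}

The proof shows that Quick's construction of torsion classes already works on $BG_{m+1}$, and then adds a Chern class. The resulting $u$ is a Chern class modulo torsion. Theorem~\ref{theorem:1.1} allows this, but for questions about cycles modulo torsion one wants more. So we also prove the following, by an independent argument.

\begin{theorem}\label{theorem:1.2}
The class $u$ in Theorem~\ref{theorem:1.1} can be chosen so that $Q_{m+1}(\bar u+\bar t\,)\neq0$ for every torsion class $t$ of the same degree. Then none of the classes $u+t$ lifts to $\bp{m+1}^*(BG_{m+1})$.
\end{theorem}

This property is not stated in \cite{kameko-2017}, but for Kameko's classes it can be read off from his spectral sequence. What is new here is the proof. Either theorem yields the geometric result \cite[Corollary 1.3]{kameko-2017}. For completeness we include the deduction, which follows Kameko's.

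\begin{corollary}\label{corollary:1.3}
For every $m\geq0$, there are a smooth projective complex variety $X$ and a class $v\in\bp{m}^{2i}(\xc)$, for some $i$, such that
\begin{itemize}
\item[(1)] $v$ is not algebraic,
\item[(2)] some nonzero integer multiple of $v$ is algebraic, and
\item[(3)] the image of $v$ in $H^{2i}(\xc;\Zt)$ is non-torsion.
\end{itemize}
\end{corollary}

\begin{proof}
Take $u$ as in Theorem~\ref{theorem:1.1}, of degree $2i$, and a lift $\tilde u\in\bp{m}^{2i}(BG_{m+1})$. By \cite[Theorem 1.3]{ekedahl-2009}, there is an algebraic $(\mathbb{G}_m\times G_{m+1})$-torsor over a smooth projective variety $X$ whose classifying map is an isomorphism on integral cohomology up to degree $2i+2^{m+2}$. Let $f\colon\xc\to BG_{m+1}$ be the resulting map, and put $v=f^*\tilde u$. Then $f^*u$ is non-torsion, which is (3), and $Q_{m+1}f^*\bar u\neq0$. If $v$ were algebraic, then $f^*u$ would be algebraic. It would then lift to $BP$ by \cite{totaro-1997}, and $Q_{m+1}$ would annihilate its reduction. This proves (1).

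The ring $H^*(BG_{m+1};\mathbb{Q})$ is generated by the second Chern classes of the adjoint representations of the factors. Hence, by induction along the skeletal filtration, on any given skeleton some nonzero multiple of $\tilde u$ equals a polynomial over $\bp{m}^*$ in Chern classes of representations. The map $f$ factors through a skeleton up to homotopy, and such polynomials pull back to algebraic classes on $X$. This proves (2).
\end{proof}

We use no result of \cite{kameko-2017}, but several ideas come from earlier work. In Section~\ref{section:2}, the subgroup $A$ and the three classes restricted to it are those of \cite[Section 2]{kameko-2017}, and the use of iterated connecting maps is Quick's \cite[Section 2]{quick-2016}. The determinants in Section~\ref{section:4} are relatives of the Moore determinants in \cite[Section 3]{kameko-2017}. Quadric bundles were used to construct characteristic classes by Edidin and Graham \cite{edidin-graham-1995}, and the formula \eqref{equation:3.2} for their Gysin maps is standard; see \cite[Section 3.4]{nakagawa-naruse-2019}. Detecting non-algebraicity modulo torsion on a maximal torus is also a known method; see \cite{baek-2026} and the work of Karpenko discussed there. We do not recover the rest of Kameko's computation, such as the vanishing of $BP^{\mathrm{odd}}(BG_{m+1})$, nor the degree $2^{m+2}$ of his classes.

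The paper is arranged as follows. Section~\ref{section:2} contains the whole proof of Theorem~\ref{theorem:1.1}. The other two sections are needed only for Theorem~\ref{theorem:1.2}: Section~\ref{section:3} supplies three lemmas, and Section~\ref{section:4} combines them.

\section{Proof of Theorem~\ref{theorem:1.1}}\label{section:2}

We need one standard fact about the tower. Put $\bp{-1}=H\F$. For $j\geq0$ and any space $Y$, there is an exact sequence
\[
\bp{j}^*(Y)\longrightarrow\bp{j-1}^*(Y)\stackrel{\delta_j}{\longrightarrow}\bp{j}^{*+2^{j+1}-1}(Y),
\qquad \overline{\delta_jx}=Q_j\bar x.
\]
See \cite[Proposition 1.7]{wilson-1975} or \cite[Section 2]{quick-2016}. In particular, $Q_0,\dots,Q_k$ annihilate the reduction of any class that lifts to $\bp{k}$. Recall also that $Q_j$ is a derivation and that $Q_j\tau=\tau^{2^{j+1}}$ when $\deg\tau=1$.

Put $n=m+1$, and replace $G_{m+1}$ by its maximal compact subgroup
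\[
G=SU(2)^{n+1}/\mu_2 .
\]
We regard $SU(2)$ as the group of unit quaternions. For $1\leq i\leq n$, let $V_i$ be the real representation of $G$ on $\mathbb{H}$ given by $(g_0,\dots,g_n)\cdot x=g_ixg_0^{-1}$.

Let $A\subset G$ be generated by $(\qi,\dots,\qi)$, by $(\qj,\dots,\qj)$, and by the $n$ elements with $g_i=-1$ for a single $i\geq1$ and all other entries $1$. It is elementary abelian of rank $m+3$. Let $s_1,s_2,t_1,\dots,t_n$ be the dual basis of $H^1(BA;\F)$. The group $A$ acts on the lines spanned by $1,\qi,\qj,\qk$ in $V_i$ through the characters
\[
t_i,\quad t_i+s_2,\quad t_i+s_1,\quad t_i+s_1+s_2 .
\]
So the Stiefel-Whitney classes of $V_i$ in degrees $2$, $3$, $4$ restrict on $BA$ to
\[
w_2=s_1^2+s_1s_2+s_2^2,\qquad w_3=s_1^2s_2+s_1s_2^2,\qquad t_i^4+w_2t_i^2+w_3t_i .
\]
Note also that $s^4+w_2s^2+w_3s=0$ for $s=s_1,s_2$.

\begin{proposition}\label{proposition:2.1}
There is a homogeneous class $x\in H^*(BG;\F)$ such that $Q_{m+1}\cdots Q_0x\neq0$ and the degree of $Q_m\cdots Q_0x$ is divisible by $4$.
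\end{proposition}

\begin{proof}
Let $R\subset H^*(BA;\F)$ be the subring generated by the squares and the image of $H^*(BG;\F)$. The formulas above show that $R$ contains $w_3$, and that it contains $w_3\tau$ for each of the $m+3$ basis elements $\tau$. So it contains $w_3^2\tau$, and we can write
\[
w_3^{2(m+3)}\,s_1s_2t_1\cdots t_n=\sum_k f_k^2\cdot x_k|_{BA},
\]
where the $x_k\in H^*(BG;\F)$ are homogeneous and $\deg x_k\equiv m+3 \pmod 2$.

Apply $\Theta=Q_{m+1}\cdots Q_0$, which commutes with multiplication by squares. The element $\Theta(s_1s_2t_1\cdots t_n)$ is a sum of distinct monomials, one for each way of assigning the $m+2$ operations to distinct factors. It is therefore nonzero. Hence $\Theta(x_k)|_{BA}\neq0$ for some $k$.

The degree of $Q_m\cdots Q_0x_k$ is congruent to $(m+3)+(m+1)$ modulo $2$, so it is even. Since $w_3^2$ is a nonzero square of degree $6$, either $x=x_k$ or $x=w_3(V_1)^2x_k$ has the required properties.
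\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1.1}]
Take $x$ as in Proposition~\ref{proposition:2.1}, and let $4d$ be the degree of $Q_m\cdots Q_0x$. Define $u$ to be the image in $H^{4d}(BG;\Zt)$ of
\[
\delta_m\cdots\delta_0x+c_2(V_1\otimes\mathbb{C})^d\in\bp{m}^{4d}(BG).
\]
The first summand is killed by $2$, because $x$ is. On the circle of elements $(1,e^{\qi\theta},1,\dots,1)$, the integral class $c_2(V_1\otimes\mathbb{C})$ restricts to $-2y^2$, where $y$ generates $H^2(BS^1;\mathbb{Z})$. Thus $u$ is non-torsion. Finally, Chern classes lift to $BP$, so
\[
Q_{m+1}\bar u=Q_{m+1}Q_m\cdots Q_0x\neq0 .\qedhere
\]
\end{proof}

\section{Lemmas}\label{section:3}

The plan for Theorem~\ref{theorem:1.2} is to find a class in $\bp{m}^*(BG)$ whose restriction to a maximal torus is not a square modulo $2$. Lemma~\ref{lemma:3.1} shows that this is enough. Lemma~\ref{lemma:3.2} produces classes on $BG$ from the kernel of a Gysin map, and Lemma~\ref{lemma:3.3} will let us write down elements of that kernel.

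Let $T\subset G$ be the maximal torus of elements $(e^{\qi\theta_0},\dots,e^{\qi\theta_n})$. The characters $\alpha_0=2\theta_0$ and $\alpha_i=\theta_0+\theta_i$, $1\leq i\leq n$, form a basis of its character lattice. So
\[
H^*(BT;\F)=\F[\alpha_0,\dots,\alpha_n]
\]
has $m+2$ generators. For a class $x$ on $BG$, let $x_T$ be the restriction of $\bar x$ to $BT$. Put
\[
D_j=\sum_{i=0}^n\alpha_i^{2^j}\frac{\partial}{\partial\alpha_i}.
\]
A Moore determinant $\det(\alpha_i^{2^j})$, formed from equally many distinct indices $i$ and $j$, is nonzero, because the monomials in its expansion are distinct.

\begin{lemma}\label{lemma:3.1}
{\rm(1)} If $x\in H^*(BG;\F)$ and $Q_jx=0$, then $D_jx_T=0$.

{\rm(2)} An element of $H^*(BT;\F)$ annihilated by $D_0,\dots,D_{m+1}$ is a square.
\end{lemma}

\begin{proof}
(1) The element $\sigma=(\qj,\dots,\qj)$ has order $2$ in $G$ and inverts $T$. Put $K=T\rtimes\langle\sigma\rangle$. Each $\alpha_i\colon T\to SO(2)$ extends to $K\to O(2)$, sending $\sigma$ to a reflection. These representations share their first Stiefel-Whitney class $s$, and their second Stiefel-Whitney classes $\hat\alpha_i$ restrict to $\alpha_i$. By the Leray-Hirsch theorem,
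\[
H^*(BK;\F)=\F[s,\hat\alpha_0,\dots,\hat\alpha_n].
\]
For classes $a,b$ of degree $1$ and $N=2^{j+1}-1$, we have
\[
Q_j(ab)=ab(a^N+b^N)\equiv(a+b)(ab)^{2^j} \mod (a+b)^2 .
\]
By the splitting principle, $Q_j\hat\alpha_i\equiv s\hat\alpha_i^{2^j}$ modulo $s^2$. Also $Q_js\equiv0$ modulo $s^2$. Now $x|_{BK}$ is congruent to $x_T(\hat\alpha_0,\dots,\hat\alpha_n)$ modulo $s$. Hence
\[
Q_j(x|_{BK})\equiv s\cdot(D_jx_T)(\hat\alpha_0,\dots,\hat\alpha_n) \mod s^2,
\]
and (1) follows.

(2) Since $\det(\alpha_i^{2^j})_{0\leq i,j\leq m+1}\neq0$, all partial derivatives of the element vanish. So it is a polynomial in the $\alpha_i^2$.
\end{proof}

Write $E=\bp{m}$, and let $\rho\colon BP\to E$ be the canonical map of $BP$-modules. Being a quotient of $MU_{(2)}$ by a regular sequence, $E$ has a unital product \cite[Sections 3 and 4]{strickland-1999}. We do not need it to be commutative. Reduction mod $2$ respects this product, because an element of $H^0(E\wedge E;\F)$ is determined by its effect on $\pi_0$.

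For a $G$-space $M$ and a cohomology theory $h$, put $h_G^*(M)=h^*(EG\times_GM)$. Equivariant holomorphic maps of compact complex $G$-manifolds have Gysin maps in $BP_G^*$, $E_G^*$ and mod $2$ cohomology. They are defined by the Pontryagin-Thom construction and $BP$ Thom classes. They are functorial, satisfy the projection formula, and commute with $\rho$ and with reduction mod $2$; see \cite{quillen-1971}.

Let $H_i=\mathbb{C}^2$ be the standard representation of the $i$-th factor of $SU(2)^{n+1}$. The group $G$ acts on the projective line $P=\mathbb{P}(H_0)$. Let $\pi$ be the map from $P$ to a point. For an equivariant class $a$ on $P$, let $a_T\in H^*(BT;\F)$ be the restriction of $\bar a$ to the $T$-fixed line of weight $\theta_0$.

\begin{lemma}\label{lemma:3.2}
If $a\in E_G^k(P)$ and $a'\in E_G^{k'}(P)$ satisfy $\pi_*a=0$ and $\pi_*a'=0$, then there is $\tilde u\in E^{k+k'}(BG)$ with $\tilde u_T=a_Ta'_T$.
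\end{lemma}

\begin{proof}
As a $G$-manifold, $P$ is the unit sphere in the adjoint representation $W=\mathbb{R}^3$ of the $0$-th factor. Let $S^W$ be the one-point compactification of $W$. Smashing the cofibre sequence $P_+\to S^0\to S^W\to\Sigma P_+$ with $S^W$ gives an exact sequence
\[
\widetilde E_G^{k+3}(S^W)\longrightarrow\widetilde E_G^{k+3}(P_+\wedge S^W)\stackrel{\partial}{\longrightarrow}\widetilde E_G^{k+4}(S^{W\oplus W}).
\]
The map $S^{W\oplus W}\to\Sigma P_+\wedge S^W$ inducing $\partial$ is the Pontryagin-Thom collapse for the embedding of $P$ in the complex representation $W\oplus W=W\otimes\mathbb{C}$. So the Thom isomorphisms identify $\partial$, up to sign, with $\pi_*\colon E_G^k(P)\to E^{k-2}(BG)$.

Hence $a$ comes from a class $\hat a\in\widetilde E_G^{k+3}(S^W)$. The reduction of $\hat a$ is $xU$, where $U$ is the mod $2$ Thom class of $W$ and $x\in H^k(BG;\F)$. As mod $2$ Thom classes are unique, $\pi^*x=\bar a$. Choose $\hat a'$ and $x'$ in the same way for $a'$. The product $\hat a\hat a'$ lies in
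\[
\widetilde E_G^{k+k'+6}(S^{W\oplus W})\cong E^{k+k'}(BG),
\]
where we use the complex structure on $W\oplus W$ again. The corresponding class $\tilde u$ reduces to $xx'$, so $\tilde u_T=a_Ta'_T$.
\end{proof}

Put $v_0=2$ and $I=(v_0,v_1,\dots)\subset BP^*$. The $2$-series of $BP$ satisfies $[2](y)\equiv\sum_jv_jy^{2^j}$ modulo $I^2$; see \cite[Appendix A2.2]{ravenel-1986}. So there are homogeneous series $g_j(y)\in BP^*[[y]]$ such that
\begin{equation}\label{equation:3.1}
\rho([2](y))=\sum_{j=0}^mv_j\,\rho(g_j(y)),\qquad g_j(y)\equiv y^{2^j}\mod I. \tag{3.1}
\end{equation}

Let $h_r$ be the complete symmetric polynomial of degree $r$, with $h_r=0$ for $r<0$. For the projective bundle of a complex vector bundle of rank $e$, the mod $2$ Gysin map sends $c_1(\mathcal O(1))^{e-1+r}$ to $h_r$ of the Chern roots.

\begin{lemma}\label{lemma:3.3}
Let $1\leq i\leq n$ and $d\geq0$, and put $\beta_i=\alpha_0+\alpha_i\in H^2(BT;\F)$. There are classes $b\in BP_G^{2d}(P)$ and $\gamma_j\in BP^{2(2^j+d-2)}(BG)$, $0\leq j\leq m$, such that
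\[
\rho(\pi_*b)=\sum_{j=0}^mv_j\,\rho(\gamma_j),\quad b_T=h_d(\alpha_i,\beta_i),\quad (\gamma_j)_T=h_{2^j+d-2}(\alpha_i,\alpha_i,\beta_i,\beta_i).
\]
\end{lemma}

\begin{proof}
The tensor product $H_0\otimes H_i$ is a representation of $G$. Let $p$ be the map from $\mathbb{P}(H_0\otimes H_i)$ to a point, and let $y=c_1(\mathcal O(1))$ in $BP_G^2(\mathbb{P}(H_0\otimes H_i))$. The tensors of rank one form a smooth quadric, cut out transversally by the determinant, which is an invariant section of $\mathcal O(2)$. So the inclusion $\iota$ of this quadric has $\iota_*1=[2](y)$. The quadric is also the projective bundle $q\colon\mathbb{P}(\ell\otimes H_i)\to P$, where $\ell$ is the tautological line bundle on $P$. Put
\[
b=q_*\iota^*y^{d+1},\qquad \gamma_j=p_*\bigl(y^{d+1}g_j(y)\bigr).
\]
Since $\pi q=p\iota$, the projection formula gives
\begin{equation}\label{equation:3.2}
\pi_*b=p_*\bigl(y^{d+1}[2](y)\bigr). \tag{3.2}
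\end{equation}
Together with \eqref{equation:3.1}, this gives the first equality. At our fixed point, $\ell\otimes H_i$ has weights $\theta_0\pm\theta_i$, which reduce to $\alpha_i,\beta_i$. The weights $\pm\theta_0\pm\theta_i$ of $H_0\otimes H_i$ reduce to $\alpha_i,\alpha_i,\beta_i,\beta_i$. The other two equalities now follow from the formula for projective bundles of rank $2$ and $4$.
\end{proof}

\section{Proof of Theorem~\ref{theorem:1.2}}\label{section:4}

Apply Lemma~\ref{lemma:3.3} to the $m+3$ pairs
\[
(i,d)=(1,1),\ (1,0),\ (1,2),\ (2,2),\ \dots,\ (n,2),
\]
in this order. Call the resulting classes $b_k$ and $\gamma_{jk}$, where $0\leq k\leq m+2$ and $0\leq j\leq m$. Let $L=\F[\alpha_0^2,\dots,\alpha_n^2]$ be the ring of squares in $H^*(BT;\F)$.

\begin{proposition}\label{proposition:4.1}
The elements $(b_k)_T$ are linearly independent over $L$. The elements $(\gamma_{jk})_T$ lie in $L$, and $\Delta=\det\bigl((\gamma_{jk})_T\bigr)_{0\leq j,k\leq m}$ is nonzero.
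\end{proposition}

\begin{proof}
The $(b_k)_T$ are $\alpha_0$, $1$, and $\alpha_0\alpha_i+\beta_i^2$ for $1\leq i\leq n$. They are independent because the square-free monomials form an $L$-basis of $H^*(BT;\F)$.

The element $h_r(\alpha_i,\alpha_i,\beta_i,\beta_i)$ is the part of degree $2r$ of $(1+\alpha_i)^{-2}(1+\beta_i)^{-2}$, so it lies in $L$. Now set $\alpha_0=0$. The series becomes $(1+\alpha_i^4)^{-1}$. Thus $h_r$ becomes $\alpha_i^r$ if $r$ is a non-negative multiple of $4$, and $0$ otherwise. Consequently:
\begin{itemize}
\item column $k=0$, with entries $h_{2^j-1}$, has $1$ in row $0$ and zeros elsewhere;
\item column $k=1$, with entries $h_{2^j-2}$, has $1$ in row $1$ and zeros elsewhere;
\item column $k=i+1$, with entries $h_{2^j}$, has $\alpha_i^{2^j}$ in row $j\geq2$ and zeros elsewhere.
\end{itemize}
So $\Delta$ specializes to $1$ if $m\leq1$, and to the Moore determinant with $1\leq i\leq m-1$ and $2\leq j\leq m$ if $m\geq2$.
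\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:1.2}]
For $l=m+1$ and $l=m+2$, define
\[
a_l=\begin{vmatrix}
b_0&\cdots&b_m&b_l\\
\gamma_{00}&\cdots&\gamma_{0m}&\gamma_{0l}\\
\vdots&&\vdots&\vdots\\
\gamma_{m0}&\cdots&\gamma_{mm}&\gamma_{ml}
\end{vmatrix}
\]
in the commutative ring $BP_G^{\mathrm{even}}(P)$, where $\pi^*$ is omitted from the notation. This class is homogeneous, since $\deg\gamma_{jk}-\deg b_k$ depends only on $j$. By the projection formula, $\pi_*a_l$ is the same determinant with first row $(\pi_*b_k)$. After applying $\rho$, that row becomes a linear combination of the other rows, with coefficients $v_0,\dots,v_m$. Hence $\pi_*\rho(a_l)=0$. Lemma~\ref{lemma:3.2} now gives $\tilde u\in\bp{m}^{\mathrm{even}}(BG)$ with
\[
\tilde u_T=\varphi\psi,\qquad\text{where }\varphi=(a_{m+1})_T,\quad\psi=(a_{m+2})_T .
\]
Let $u$ be the image of $\tilde u$ in $H^*(BG;\Zt)$.

Expanding along the first row shows that $(a_l)_T$ is $\Delta\,(b_l)_T$ plus an $L$-linear combination of $(b_0)_T,\dots,(b_m)_T$. By Proposition~\ref{proposition:4.1}, $\varphi$ and $\psi$ are linearly independent over $L$. If $\varphi\psi$ were in $L$, then $(\varphi\psi)\varphi=\varphi^2\psi$ would be a nontrivial $L$-linear relation between them. So $u_T$ is not a square.

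Since $u$ lifts to $\bp{m}$, Lemma~\ref{lemma:3.1}(1) gives $D_ju_T=0$ for $j\leq m$. By Lemma~\ref{lemma:3.1}(2), $D_{m+1}u_T\neq0$. The integral cohomology of $BT$ is torsion-free, so $u$ is non-torsion and $(u+t)_T=u_T$ for every torsion class $t$. Applying Lemma~\ref{lemma:3.1}(1) once more, we obtain $Q_{m+1}(\bar u+\bar t\,)\neq0$.
\end{proof}

\begin{example}
Let $m=1$, and put $x_i=\alpha_i\beta_i=w_4(V_i)_T$. Then
\[
(a_{i+1})_T=\begin{vmatrix}\alpha_0&1&\alpha_0^2+x_i\\1&0&0\\0&1&\alpha_0^2\end{vmatrix}=x_i\qquad(i=1,2).
\]
So $u$ has degree $8$ and $u_T=x_1x_2$. Modulo $2$, it agrees on $BT$ with the class in \cite[Example 4.4]{kameko-2017}.
\end{example}

\end{document}
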